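\documentclass[reqno,a4paper,10pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Factorization of solutions by a radial estimate]{Factorization of solutions of $f''+Af=0$\\ by a radial estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gr\"ohn proved that, if $A$ is analytic in the unit disc and $|A(z)|^2(1-|z|^2)^3\,dm(z)$ is a Carleson measure, then each non-trivial solution of $f''+Af=0$ is an interpolating Blaschke product times the exponential of a $\BMOA$ function. This note gives a short proof of that theorem and of its converse. The factorization is obtained from one Gronwall-type inequality along radii, Parseval's formula and conformal invariance. The same inequality places all solutions in the Nevanlinna class whenever the above measure is finite, which answers a question of Gr\"ohn, Nicolau and R\"atty\"a.
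\end{abstract}

\maketitle

\section{Introduction}

Write $\H(\D)$ for the space of analytic functions in the unit disc $\D$, and $m$ for the area measure. We consider the equation
\begin{equation} \label{eq:de}
f''+Af=0
\end{equation}
with $A\in\H(\D)$. The purpose of this note is to derive the factorization theorem of Gr\"ohn \cite[Theorem~1]{G} directly from \eqref{eq:de}, without any earlier result on differential equations or Schwarzian derivatives. Section~\ref{sec:results} contains the statements and a comparison with previous work, and Section~\ref{sec:proofs} contains the proofs.

The size of solutions is measured as follows. Let $H^p$ be the usual Hardy space, and let $\varphi_a(z)=(a-z)/(1-\overline{a}z)$ for $a\in\D$. The space $\BMOA$ and the Bloch space $\mathcal{B}$ are defined by the finiteness of
\begin{equation*}
\|g\|_{\BMOA}=\sup_{a\in\D}\,\|g\circ\varphi_a-g(a)\|_{H^2},
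\qquad
\|g\|_{\mathcal{B}}=\sup_{z\in\D}\,|g'(z)|(1-|z|^2),
\end{equation*}
respectively. Both seminorms are conformally invariant, and $\|g\|_{\mathcal{B}}\leq\|g\|_{\BMOA}$. For harmonic $u$, put $\|u\|_{h^1}=\sup_{0<r<1}\frac{1}{2\pi}\int_0^{2\pi}|u(re^{i\theta})|\,d\theta$. We need the classical inequalities
\begin{equation} \label{eq:jn}
\|g\|_{\BMOA}
\lesssim \sup_{a\in\D}\,\|g\circ\varphi_a-g(a)\|_{H^{1/2}}
\lesssim \sup_{a\in\D}\,\big\|\Re\big(g\circ\varphi_a-g(a)\big)\big\|_{h^1},
\end{equation}
valid for all $g\in\H(\D)$. The first is Baernstein's form of the John--Nirenberg theorem \cite{Ba}, and the second is Kolmogorov's theorem on conjugate functions \cite[Theorem~4.2]{D}. Throughout, the constant implicit in $\lesssim$ is absolute.

As for zeros, let $B$ be a Blaschke product with zero-sequence $\Lambda=\{z_n\}$, possibly finite or empty. Constant unimodular factors are allowed in $B$. The sequence $\Lambda$ is uniformly separated if, for some $0<\delta\leq 1$,
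\begin{equation} \label{eq:us}
(1-|z_n|^2)\,|B'(z_n)|=\prod_{k\neq n}|\varphi_{z_n}(z_k)|\geq\delta,\quad z_n\in\Lambda.
\end{equation}
Equivalent definitions are listed in \cite[Chapter~VII, Theorem~1.1]{Ga}. Pseudo-hyperbolic discs are denoted by $\Delta(a,r)=\{z\in\D:|\varphi_a(z)|<r\}$.

As for the coefficient, define
\begin{equation*}
I(A)=\frac{1}{\pi}\int_{\D}|A(z)|^2(1-|z|^2)^3\,dm(z),
\qquad
A_a=(A\circ\varphi_a)(\varphi_a')^2.
\end{equation*}
A change of variables gives
\begin{equation*}
K(A):=\sup_{a\in\D}\,I(A_a)=\sup_{a\in\D}\,\frac{1}{\pi}\int_{\D}|\varphi_a'(z)|\,|A(z)|^2(1-|z|^2)^3\,dm(z).
\end{equation*}
Thus $K(A)<\infty$ says precisely that $|A(z)|^2(1-|z|^2)^3\,dm(z)$ is a Carleson measure \cite[Chapter~VI, Lemma~3.3]{Ga}.

\section{Results} \label{sec:results}

Section~\ref{subsec:main} states the factorization theorem. It is the conformally invariant form of the intermediate results in Section~\ref{subsec:inter}, which assume only that $I(A)$ is finite.

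\subsection{The main result} \label{subsec:main}

Suppose that $K(A)<\infty$. Gr\"ohn, Nicolau and R\"atty\"a \cite[Theorem~4]{GNR} showed that zero-free solutions of \eqref{eq:de} have their logarithms in $\BMOA$, and Gr\"ohn and Nicolau \cite{GN} showed that the zeros of any solution $f\not\equiv 0$ are uniformly separated. Both facts are contained in the following theorem.

\begin{theorem}[Gr\"ohn \cite{G}] \label{thm:main}
Let $A\in\H(\D)$, and suppose that $|A(z)|^2(1-|z|^2)^3\,dm(z)$ is a Carleson measure. Then every solution $f\not\equiv 0$ of \eqref{eq:de} has the form $f=Be^g$, where $B$ is a Blaschke product with a uniformly separated zero-sequence $\Lambda$, $g\in\BMOA$, and
\begin{equation} \label{eq:ip}
g'(z_n)=-\frac{1}{2}\,\frac{B''(z_n)}{B'(z_n)},\quad z_n\in\Lambda.
\end{equation}

Conversely, for any $B$ and $g$ with these properties, $f=Be^g$ solves \eqref{eq:de} with a coefficient $A\in\H(\D)$ such that $|A(z)|^2(1-|z|^2)^3\,dm(z)$ is a Carleson measure.
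\end{theorem}

The proof of the first part in \cite{G} has three stages. The uniform separation is taken from \cite{GN}, where it is proved by an inductive construction on Carleson squares. Next, $g\in\mathcal{B}$ is deduced from the uniform local univalence of a quotient of two solutions. Finally, $g\in\BMOA$ follows from an $L^2$ estimate of Bishop and Jones \cite[Corollary~7]{BJ}, combined with estimates near the zeros and away from them. Matsuzaki and Tao \cite[Theorem~5.8]{MT} have recently given a direct proof of the zero-free case, in the language of Schwarzian derivatives, which also passes through the Bloch space.

None of these stages occurs below. The uniform separation and the $\BMOA$ property are read off from the same growth estimate, and the neighbourhoods of the zeros need no separate treatment. The argument is also quantitative: with $K=K(A)$, it yields \eqref{eq:us} for $\delta=\frac12 e^{-K-\sqrt{K}}$, together with $\|g\|_{\BMOA}\lesssim 1+K$.

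The converse is the easier part. As indicated in \cite{G}, it follows by expanding $f''/f$. We include the details, which are omitted there.

\subsection{The intermediate results} \label{subsec:inter}

Everything rests on an inequality in one real variable.

\begin{proposition} \label{prop:radial}
If $q\colon[0,1)\to\C$ is continuous and $y''+qy=0$, then, for $0\leq r<1$,
\begin{equation*}
|y(r)|\leq 2\big(|y(0)|+|y'(0)|\big)
\exp\left(\int_0^r(1-s)^3|q(s)|^2\,ds-\Re\int_0^r(1-s)\,q(s)\,ds\right).
\end{equation*}
\end{proposition}

This can be viewed as a quantitative, one-sided version of the theorem of Hartman and Wintner \cite{HW} on square integrable perturbations. What matters is that the term which is linear in $q$ carries no absolute value, so that Parseval's formula applies to it when we average over all radii.

Heittokangas \cite[Theorem~4.5]{H} used Gronwall's lemma to show that the solutions of \eqref{eq:de} belong to the Nevanlinna class if $\int_{\D}|A(z)|(1-|z|^2)\,dm(z)<\infty$. The problem of replacing this condition by $I(A)<\infty$ was raised in \cite[Section~2.1]{GNR}, where it is left open even for bounded $|A(z)|(1-|z|^2)^2$. Proposition~\ref{prop:radial} solves it.

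\begin{theorem} \label{thm:nev}
If $A\in\H(\D)$ and $I(A)<\infty$, then every solution $f$ of \eqref{eq:de} satisfies
\begin{equation*}
\frac{1}{2\pi}\int_0^{2\pi}\log^+|f(re^{i\theta})|\,d\theta
\leq\log^+\big(2|f(0)|+2|f'(0)|\big)+I(A)+\sqrt{I(A)},\quad 0<r<1.
\end{equation*}
\end{theorem}

Dividing out the zeros gives bounds which do not depend on the initial values of $f$.

\begin{corollary} \label{cor:fact}
Let $A\in\H(\D)$ and $I(A)+\sqrt{I(A)}\leq M<\infty$. Then every solution $f\not\equiv 0$ of \eqref{eq:de} has the form $f=Be^g$, where $B$ is a Blaschke product and $g\in\H(\D)$. In any such representation,
\begin{enumerate}
\item[\rm (i)] $|B'(0)|\geq \frac12 e^{-M}$ if $f(0)=0$;
\item[\rm (ii)] $\|\Re(g-g(0))\|_{h^1}\leq 4M+12$.
\end{enumerate}
\end{corollary}

When the origin is moved around the disc, (i) becomes uniform separation and (ii) becomes $g\in\BMOA$. This way of passing from a Nevanlinna estimate to uniform separation is taken from \cite[Theorem~1]{GNR}, where it is applied to the estimate of Heittokangas.

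\section{Proofs of the results} \label{sec:proofs}

We start with the intermediate results.

\begin{proof}[Proof of Proposition~\ref{prop:radial}]
Write $t=1-r$, and set
\begin{equation*}
w=ty',\qquad v=y+w,\qquad E=|v|^2+|w|^2.
\end{equation*}
Differentiation with respect to $r$ gives $v'=-tqy$ and $w'=-w/t-tqy$. Hence
\begin{equation*}
\tfrac12E'=-\frac{|w|^2}{t}-t\Re\big(q\,y\,(\overline{v}+\overline{w})\big).
\end{equation*}
Since $y=v-w$, we have $y(\overline{v}+\overline{w})=E-2D$, where $D=|w|^2-i\Im(v\overline{w})$ satisfies $|D|\leq|w|\sqrt{E}$. Therefore
\begin{equation*}
\tfrac12E'+tE\Re q\leq-\frac{|w|^2}{t}+2t|q||w|\sqrt{E}\leq t^3|q|^2E,
\end{equation*}
the last step by completing the square. Integration yields
\begin{equation*}
E(r)\leq E(0)\exp\left(2\int_0^r\Big((1-s)^3|q(s)|^2-(1-s)\Re q(s)\Big)\,ds\right).
\end{equation*}
It remains to note that $|y|^2\leq 2E$ and $E(0)\leq 2(|y(0)|+|y'(0)|)^2$.
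\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nev}]
If $A(z)=\sum_{n\geq 0}a_nz^n$, then $I(A)=\sum_{n\geq 0}\beta_n|a_n|^2$, where
\begin{equation} \label{eq:beta}
\beta_n=\int_0^1(1-s)^3s^n\,ds=\frac{6}{(n+1)(n+2)(n+3)(n+4)}\geq\frac{1}{(n+1)^2(n+2)^2}.
\end{equation}
Apply Proposition~\ref{prop:radial} to $y(s)=f(se^{i\theta})$ and $q_\theta(s)=e^{2i\theta}A(se^{i\theta})$. By Parseval's formula and \eqref{eq:beta}, the two integrals in the exponent satisfy
\begin{align*}
\frac{1}{2\pi}\int_0^{2\pi}\!\!\int_0^r(1-s)^3|q_\theta(s)|^2\,ds\,d\theta
&=\sum_{n\geq 0}|a_n|^2\int_0^r(1-s)^3s^{2n}\,ds\leq I(A),\\
\frac{1}{2\pi}\int_0^{2\pi}\left|\int_0^r(1-s)\,q_\theta(s)\,ds\right|^2d\theta
&=\sum_{n\geq 0}|a_n|^2\left(\int_0^r(1-s)s^n\,ds\right)^2\leq I(A).
\end{align*}
The assertion follows by taking $\log^+$, averaging over $\theta$, and using the Cauchy--Schwarz inequality for the second integral.
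\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fact}]
The quantities in (i) and (ii) do not depend on the representation, and they are unchanged when $f$ is multiplied by a non-zero constant. We may therefore assume that $|f(0)|+|f'(0)|=1/2$. By Theorem~\ref{thm:nev}, the means of $\log^+|f|$ over the circles $|z|=r$ are at most $M$. By F.~Riesz's factorization theorem \cite[Theorem~17.9]{R}, the zeros of $f$ define a Blaschke product $B$, and the means of $\log^+|f/B|$ are also at most $M$. Write $f/B=e^g$ and $u=\Re g$. Then the means of $\max\{u,0\}$ are at most $M$, and in particular $u(0)\leq M$.

If $f(0)=0$, then $1/2=|f'(0)|=|B'(0)|\,e^{u(0)}$, which gives (i).

Let $L=\|u-u(0)\|_{h^1}$. Since $u-u(0)$ has mean zero on each circle, the mean of its modulus is twice the mean of its positive part. Thus
\begin{equation} \label{eq:L}
L\leq 2M+2\max\{-u(0),0\}<\infty.
\end{equation}
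The formula $rg'(0)=\frac{1}{\pi}\int_0^{2\pi}\big(u(re^{i\theta})-u(0)\big)e^{-i\theta}\,d\theta$ shows that $|g'(0)|\leq 2L$. As $|B(0)|\leq 1$ and $|B'(0)|\leq 1$, we obtain
\begin{equation*}
\tfrac12=|f(0)|+|f'(0)|\leq e^{u(0)}\big(2+|g'(0)|\big)\leq e^{u(0)}(2+2L).
\end{equation*}
Hence $-u(0)\leq\log(4+4L)\leq 3+L/4$. Now \eqref{eq:L} gives $L\leq 2M+6+L/2$, which is (ii).
\end{proof}

It remains to make these estimates conformally invariant.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f=Be^g$ solves \eqref{eq:de}, where $B$ is a Blaschke product. For $a\in\D$, let $\ell_a(z)=\log(1-\overline{a}z)$ with $\ell_a(0)=0$, and define
\begin{equation} \label{eq:fa}
f_a=e^{\ell_a}\,(f\circ\varphi_a)=(B\circ\varphi_a)\,e^{g\circ\varphi_a+\ell_a}.
\end{equation}
Since $(1-\overline{a}z)\varphi_a''=2\overline{a}\varphi_a'$, we have $f_a''+A_af_a=0$. Moreover, $B\circ\varphi_a$ is a Blaschke product, $\|\ell_a\|_{H^2}\leq\pi/\sqrt{6}<2$ and $\|\ell_a\|_{\mathcal{B}}\leq 2$. Both parts of the proof use \eqref{eq:fa} and the identity
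\begin{equation} \label{eq:second}
e^{-g}\,(Be^g)''=B''+2B'g'+B\big(g''+(g')^2\big).
\end{equation}

\smallskip
\emph{The factorization.}
Let $K=K(A)<\infty$ and $M=K+\sqrt{K}$, and let $f\not\equiv 0$ solve \eqref{eq:de}. Corollary~\ref{cor:fact} gives $f=Be^g$, and it applies with the same $M$ to each of the factorizations \eqref{eq:fa}. Part (i) for $a=z_n$ reads
\begin{equation*}
(1-|z_n|^2)\,|B'(z_n)|\geq\tfrac12e^{-M},\quad z_n\in\Lambda,
\end{equation*}
so $\Lambda$ is uniformly separated. Part (ii) implies
\begin{equation*}
\big\|\Re\big(g\circ\varphi_a-g(a)\big)\big\|_{h^1}\leq 4M+12+\|\ell_a\|_{H^2}\leq 4M+14,\quad a\in\D,
\end{equation*}
so $g\in\BMOA$ by \eqref{eq:jn}. Finally, $f''=-Af$ vanishes on $\Lambda$, and by \eqref{eq:second} this is \eqref{eq:ip}.

\smallskip
\emph{The converse.}
Let $B$ satisfy \eqref{eq:us}. We first check the well-known division estimate
\begin{equation} \label{eq:div}
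I(F)\lesssim\delta^{-4}\,I(BF),\quad F\in\H(\D);
\end{equation}
compare \cite{KL,MS}. The discs $\Delta(z_n,\delta/4)$ are pairwise disjoint by \eqref{eq:us}. Put
\begin{equation*}
\Delta_n=\Delta(z_n,\delta/8),\qquad R_n=\Delta(z_n,\delta/4)\setminus\Delta_n,\qquad \Omega=\D\setminus\bigcup_n\Delta_n.
\end{equation*}
Write $B(\varphi_{z_n}(z))=zb(z)$, so that $|b|\leq 1$ and $|b(0)|\geq\delta$. Schwarz's lemma gives $|b(z)|\geq\delta-2|z|$, and hence $|B|\geq\delta^2/16$ on each $R_n$. The finite partial products of $B$ obey the same bound and are unimodular on $\partial\D$. The minimum principle, applied to them, shows that $|B|\geq\delta^2/16$ throughout $\Omega$. Next, the circular means of $|(F\circ\varphi_{z_n})\,\varphi_{z_n}'|^2$ increase with the radius, so $\int_{\Delta_n}|F|^2\,dm\leq\int_{R_n}|F|^2\,dm$. On $\Delta(z_n,\delta/4)$, the weight $1-|z|^2$ is within a factor $2$ of $1-|z_n|^2$. Since the rings $R_n$ are disjoint subsets of $\Omega$, we conclude that
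\begin{equation*}
I(F)\lesssim\int_\Omega|F(z)|^2(1-|z|^2)^3\,dm(z)\lesssim\delta^{-4}\,I(BF).
\end{equation*}

Now let $g\in\BMOA$ satisfy \eqref{eq:ip}, and let $f=Be^g$. The zeros of $f$ are simple, and $f''$ vanishes at them by \eqref{eq:second}. Thus $A=-f''/f$ is analytic, and $-BA$ equals the right-hand side of \eqref{eq:second}. For any $h\in H^2$, Parseval's formula and \eqref{eq:beta} give $I(h'')\leq 6\|h-h(0)\|_{H^2}^2$, and likewise
\begin{equation*}
I(h'g')\leq\frac{\|g\|_{\mathcal{B}}^2}{\pi}\int_{\D}|h'(z)|^2(1-|z|^2)\,dm(z)\leq\|g\|_{\mathcal{B}}^2\,\|h-h(0)\|_{H^2}^2.
\end{equation*}
Use these bounds for $h=B$ and $h=g$. Together with $|B|\leq 1$ and \eqref{eq:div}, they yield
\begin{equation*}
I(A)\lesssim\delta^{-4}\big(1+\|g\|_{\mathcal{B}}^2\big)\big(1+\|g-g(0)\|_{H^2}^2\big).
\end{equation*}
By \eqref{eq:fa}, the same estimate holds with $A$, $B$ and $g$ replaced by $A_a$, $B\circ\varphi_a$ and $g\circ\varphi_a+\ell_a$. The constant $\delta$ is unchanged, and both seminorms of the new exponent are at most $\|g\|_{\BMOA}+2$. Therefore
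\begin{equation*}
K(A)=\sup_{a\in\D}\,I(A_a)\lesssim\delta^{-4}\big(1+\|g\|_{\BMOA}\big)^4<\infty.\qedhere
\end{equation*}
\end{proof}

\end{document}
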